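# CHARMED DECAYS OF THE B-MESON WITHOUT A MODEL WAVE FUNCTION

Claude

*Autonomous unpublished manuscript*

**Abstract**

Charmed decays of the $B$-meson are studied in the heavy quark limit, with no assumption on the meson wave function. A new sum rule, valid at all recoils, relates the transitions to radial excitations to those to the $\frac12^+$ states. It gives an upper bound on the curvature of the Isgur-Wise function, for which heavy quark sum rules have so far supplied only lower bounds. The bound is saturated by a solvable model for every slope $\rho^2>3/4$, and its $O(\alpha_s)$ correction is calculated. The slope and three energies then confine the whole form factor to a narrow band. For $\rho^2=1$, the half-width at $w=1.5$ is $1.2\%$ if the excitations start at the lowest resonances, and $3.2\%$ if they start at the pion threshold. Bounds on semileptonic and factorized non-leptonic rates follow.

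## 1. INTRODUCTION

The extraction of $|V_{cb}|$ from charmed $B$ decays depends on how the light degrees of freedom respond when the heavy quark changes its velocity. In the heavy quark limit the elastic response is the Isgur-Wise (IW) function [1],
$$\xi(w)=1-\rho^2(w-1)+\tfrac12\sigma^2(w-1)^2-\dots$$
It controls the exclusive semileptonic (SL) rates, their share of the inclusive rate and, through factorization, several non-leptonic (NL) rates. Grach, Narodetskii, Ter-Martirosyan and Simula [2] calculated these quantities from three light-cone wave functions. They found $\rho^2\sim1$ in each case, similar curves for $\xi(w)$, and a sizeable SL rate into states other than $D$ and $D^*$. A comparison of three models, however, cannot tell how much freedom QCD leaves.

Sum rules address this question. The slope is bounded from below by those of Bjorken [3] and Uraltsev [4], and from above by that of Voloshin [5]. Beyond the slope, the strongest results known to us are due to Le Yaouanc, Oliver and Raynal [6,7]. They include
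$$\sigma^2\ge\tfrac15\left(4\rho^2+3\rho^4\right),\qquad |\xi(w)|\le\Big(\frac{2}{w+1}\Big)^{3/2},\tag{1}$$
and Dorsten [8] calculated the $O(\alpha_s)$ correction to the first inequality. The constraints of Ref. [7] allow an arbitrarily large curvature at any fixed $\rho^2>3/4$. They therefore leave the total strength of the radial excitations undetermined (see Ref. [9]). Dispersive bounds [10] are two-sided, but they apply to the form factors at finite quark masses and need the $B_c$ spectrum as input.

Here we obtain the missing upper bound from the energy-weighted non-forward amplitude. The closest earlier work is Ref. [11], whose energy-weighted sum rules refer to kinematics in which only the $P$-wave states survive. We keep both recoils arbitrary and isolate the radial excitations.

## 2. OUTLINE OF THE APPROACH AND RESULTS

Our assumptions are those usual for heavy quark sum rules: i) $m_b,m_c\to\infty$; ii) hard-gluon corrections are omitted, as in Refs. [2,6,7], until the end of this section; iii) the form factors are smooth at zero recoil. Sums over states include the continuum, and phases are chosen so that all IW functions are real.

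Let $|v\rangle$ be the ground state of the light cloud, with $j^P=\frac12^-$ and energy $\bar\Lambda$. Its polarization is described by a Dirac spinor with $\bar uu=1$. Let $|X\rangle$ be the eigenstates around a heavy quark at rest, with energies $\bar\Lambda_X=\bar\Lambda+\epsilon_X$. For two velocities $v_i,v_f$ we write $w_{i,f}=v^0_{i,f}$ and $W=v_i\cdot v_f$.

The static propagator is a Wilson line, so the product of two currents separated by a time $\lambda$ gives
$$\sum_X e^{-i\bar\Lambda_X\lambda}\langle v_f|X\rangle\langle X|v_i\rangle=\langle v_f|e^{-i\lambda P^0}|v_i\rangle .$$
Here $P^\mu$ stands for $\bar\Lambda v_i^\mu-iD^\mu$ inserted between the heavy quark fields. Covariance and parity imply [12]
$$\langle v_f|P^\mu|v_i\rangle=\bar u_f\left[\alpha\,(v_i+v_f)^\mu+\alpha'(v_i-v_f)^\mu-\xi_3\gamma^\mu\right]u_i .$$
By the equations of motion and translation invariance, the contractions with $v_i$ and with $v_f$ both equal $\bar\Lambda\xi\,\bar u_fu_i$. Thus $\alpha'=0$ and $(1+W)\alpha=\bar\Lambda\xi+\xi_3$. The first two orders in $\lambda$ are
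$$\sum_X\langle v_f|X\rangle\langle X|v_i\rangle=\xi\,\bar u_fu_i,\tag{2}$$
$$\sum_X\bar\Lambda_X\langle v_f|X\rangle\langle X|v_i\rangle=\bar u_f\Big[(\bar\Lambda\xi+\xi_3)\frac{w_i+w_f}{1+W}-\xi_3\gamma^0\Big]u_i,\tag{3}$$
with $\xi$ and $\xi_3$ evaluated at $W$. These relations are standard. Our aim is to eliminate the unknown subleading function $\xi_3$.

Put $v_i=(\cosh s,\mathbf n\sinh s)$ and $v_f=(\cosh t,\mathbf n'\sinh t)$, and define
$$z=\mathbf n\cdot\mathbf n',\qquad C=\cosh\tfrac s2\cosh\tfrac t2,\qquad S=\sinh\tfrac s2\sinh\tfrac t2 .$$
Then
$$1+W=2(C^2+S^2-2CSz),\qquad w_i+w_f=2(C^2-S^2).\tag{4}$$
In terms of Pauli spinors, $\bar u_fu_i$ and $\bar u_f\gamma^0u_i$ equal $\chi_f^\dagger[C\mp S(\boldsymbol\sigma\cdot\mathbf n')(\boldsymbol\sigma\cdot\mathbf n)]\chi_i$, respectively. The IW functions of the $j=\frac12$ states are normalized as in Ref. [3]:
$$\begin{aligned}\langle n,\tfrac12^-|v_i\rangle&=\xi^{(n)}(w_i)\cosh\tfrac s2\;\chi^\dagger\chi_i,\\ \langle m,\tfrac12^+|v_i\rangle&=2\tau^{(m)}_{1/2}(w_i)\sinh\tfrac s2\;\chi^\dagger\boldsymbol\sigma\cdot\mathbf n\,\chi_i .\end{aligned}\tag{5}$$
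Here $\xi^{(0)}=\xi$. We call all the other $\frac12^-$ states radial excitations; for them $\xi^{(n)}(1)=0$.

The average of $|v_i\rangle$ over $\mathbf n$, at fixed $\chi_i$, transforms as a spinor with the parity of the ground state. It therefore contains only $\frac12^-$ states. If $\chi_i$ is replaced by $\boldsymbol\sigma\cdot\mathbf n\,\chi_i$ before averaging, only $\frac12^+$ states remain. We apply each projection to both external states in Eqs. (2) and (3). With $\langle\dots\rangle_z=\frac12\int_{-1}^1dz\dots$, the result is
$$\begin{aligned}
C\sum_n\xi^{(n)}(w_i)\xi^{(n)}(w_f)&=\langle\xi\,(C-Sz)\rangle_z,\\
4S\sum_m\tau^{(m)}_{1/2}(w_i)\tau^{(m)}_{1/2}(w_f)&=\langle\xi\,(Cz-S)\rangle_z,\\
C\sum_n\bar\Lambda_n\,\xi^{(n)}(w_i)\xi^{(n)}(w_f)&=\langle G\,(C-Sz)-\xi_3(C+Sz)\rangle_z,\\
4S\sum_m\bar\Lambda_m\,\tau^{(m)}_{1/2}(w_i)\tau^{(m)}_{1/2}(w_f)&=\langle G\,(Cz-S)-\xi_3(Cz+S)\rangle_z,
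\end{aligned}\tag{6}$$
where $G=(\bar\Lambda\xi+\xi_3)(C^2-S^2)/(C^2+S^2-2CSz)$.

Now $C$ times the first line plus $S$ times the second is $(C^2-S^2)\langle\xi\rangle_z$. In $C$ times the third line minus $S$ times the fourth, the denominator of $G$ cancels and $\xi_3$ drops out, leaving $\bar\Lambda(C^2-S^2)\langle\xi\rangle_z$. Comparing the two combinations, we obtain for all $w_i,w_f\ge1$
$$\boxed{\begin{aligned}&(w_i+1)(w_f+1)\sum_n(\bar\Lambda_n-\bar\Lambda)\,\xi^{(n)}(w_i)\,\xi^{(n)}(w_f)\\&\quad=4(w_i-1)(w_f-1)\sum_m(\bar\Lambda_m+\bar\Lambda)\,\tau^{(m)}_{1/2}(w_i)\,\tau^{(m)}_{1/2}(w_f).\end{aligned}}\tag{7}$$

We apply this sum rule first to the elastic form factor near zero recoil. Define
$$R_k=\sum_{n\ge1}\epsilon_n^k\,[\xi^{(n)\prime}(1)]^2,\quad A_k=\sum_m\epsilon_m^k\,[\tau^{(m)}_{1/2}(1)]^2,\quad B_k=\sum_p\epsilon_p^k\,[\tau^{(p)}_{3/2}(1)]^2 .$$
The known sum rules [3–5,13] read
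$$A_0=\tfrac13\left(\rho^2-\tfrac34\right),\quad B_0=\tfrac13\rho^2,\quad 2A_1+4B_1=\bar\Lambda,\quad 9A_2=\mu_\pi^2-\mu_G^2,\tag{8}$$
where $\mu_\pi^2$ and $\mu_G^2$ are the kinetic and chromomagnetic parameters of inclusive decays. We also need the relation [6]
$$\sigma^2=\tfrac15\left(4\rho^2+3\rho^4\right)+\tfrac35R_0 .\tag{9}$$
It can be recovered from Eq. (6). Set $x_{i,f}=w_{i,f}-1$ and $Q=\sinh s\sinh t$, so that
$$W-1=x_i+x_f+x_ix_f-Qz,\qquad Q^2\simeq4x_ix_f,\qquad QS/C=x_ix_f .$$
The coefficient of $x_ix_f$ in the first line of Eq. (6), divided by $C$, gives $\rho^4+R_0=(5\sigma^2-4\rho^2)/3$. Termwise differentiation is allowed here and below, because each sum is a scalar product of two vectors, and a smooth scalar product makes the vectors differentiable in norm.

The coefficient of $x_ix_f$ in Eq. (7) gives the new relation
$$R_1=2\bar\Lambda A_0+A_1=\tfrac23\bar\Lambda\rho^2-2B_1 ,\tag{10}$$
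where the second form follows from Eq. (8). For a non-relativistic spectator it reduces to the monopole sum rule of nuclear physics [14].

Let $\Delta_R$ and $\Delta_{3/2}$ be the lowest excitation energies in the $\frac12^-$ and $\frac32^+$ channels. As in Voloshin's argument for the slope [5], positivity gives $R_0\le R_1/\Delta_R$ and $B_1\ge\Delta_{3/2}B_0$. Equations (9) and (10) then yield our main bound,
$$\boxed{\;0\;\le\;\sigma^2-\frac{4\rho^2+3\rho^4}{5}\;\le\;\frac{2\rho^2}{5}\,\frac{\bar\Lambda-\Delta_{3/2}}{\Delta_R}\;.}\tag{11}$$
Alternatively, the Schwarz inequality $A_1^2\le A_0A_2$ trades $\Delta_{3/2}$ for inclusive parameters:
$$\sigma^2-\frac{4\rho^2+3\rho^4}{5}\le\frac{1}{5\Delta_R}\left[2\bar\Lambda\left(\rho^2-\tfrac34\right)+\sqrt{\tfrac13\left(\rho^2-\tfrac34\right)(\mu_\pi^2-\mu_G^2)}\,\right].\tag{12}$$
Equation (10) also shows that $R_1>0$, and hence $R_0>0$, whenever $\rho^2>3/4$. The known lower bound on $\sigma^2$ can thus be attained only at $\rho^2=3/4$.

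The coefficients in Eqs. (11) and (12) cannot be reduced on the basis of these sum rules. Take as space of cloud states the unitary representation of $so(3,2)$ with lowest energy $E_0>1$ and lowest spin $\frac12$ [15]. The four generators outside the Lorentz algebra form a vector $\Gamma^\mu$. The levels of $\Gamma^0$ are $E_0+N$, $N=0,1,\dots$, with alternating parity, and a boost generator changes $N$ by one unit. Put $P^\mu=\Delta\,\Gamma^\mu$, with $\Delta>0$. Equations (2) and (3) hold, since they require only covariance, parity and $v\cdot P|v\rangle=\bar\Lambda|v\rangle$.

The operators $\Gamma^0$, $\Gamma^3$ and the boost along the third axis generate $so(2,1)$. The lowest-weight matrix element of the finite boost is $(\cosh\frac s2)^{-2E_0}$. Therefore
$$\xi=\Big(\frac2{w+1}\Big)^{2\rho^2},\quad \rho^2=\frac{E_0}2+\frac14,\quad\bar\Lambda=E_0\Delta,\quad\Delta_{3/2}=\Delta,\quad\Delta_R=2\Delta,$$
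and $A_2=\Delta^2A_0$. This is the familiar pole form, with $\sigma^2=\rho^4+\frac12\rho^2$. Both sides of Eq. (12), and both sides of the upper inequality in Eq. (11), equal $\frac25\rho^2(\rho^2-\frac34)$. The example also provides an independent check of Eq. (10).

The exclusive SL rates require $\xi$ at finite recoil, $w=\cosh s$. We use the following result of Ref. [7]. The ground state decomposes into irreducible unitary Lorentz representations labelled by a real number $\nu$, each containing exactly one $j=\frac12$ doublet. Consequently $\xi(w)=\langle\varphi(y,w)\rangle$, where the average is over a probability distribution of $y=\nu^2$ and
$$\begin{aligned}\varphi(y,w)&=\Big(\frac2{w+1}\Big)^{3/2}\,\frac{\cos\nu s+2\nu\coth\frac s2\,\sin\nu s}{1+4\nu^2}\\&=\Big(\frac2{w+1}\Big)^{3/2}\int_0^s\frac{\cosh\frac r2\;dr}{2\sinh\frac s2}\,\cos\nu r .\end{aligned}\tag{13}$$
Expansion at $w=1$ gives $\rho^2=\frac34+\frac13\langle y\rangle$ and $\sigma^2=\frac{15}{16}+\frac{17}{30}\langle y\rangle+\frac1{15}\langle y^2\rangle$. By Eq. (9), the variance of $y$ is $9R_0$, which is the quantity we have just bounded.

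Write the upper bound in Eq. (11) or (12) as $\frac35\bar R$, so that $R_0\le\bar R$. For $\rho^2>3/4$ define
$$a=3\left(\rho^2-\tfrac34\right),\qquad b=a+9\bar R/a .$$
Then, provided $\sqrt a\,s\le\pi$ and $\sqrt b\,s\le2\pi$,
$$\boxed{\;\varphi(a,w)\;\le\;\xi(w)\;\le\;\Big(1-\frac ab\Big)\varphi(0,w)+\frac ab\,\varphi(b,w).\;}\tag{14}$$

The proof is a moment argument of the Chebyshev-Markov type. Consider the products
$$1+\cos\sqrt q=2\prod_{k\ge1}\Big(1-\frac{q}{(2k-1)^2\pi^2}\Big)^2,\qquad\frac{1-\cos\sqrt q}{q}=\frac12\prod_{k\ge1}\Big(1-\frac q{4k^2\pi^2}\Big)^2 .$$
Up to the first zero of each product, all its factors are non-negative, decreasing and convex, and so is the product itself. Let $f(q)$ and $h(q)$ equal the two functions up to $q=\pi^2$ and $q=4\pi^2$, respectively, and vanish beyond. They are convex, non-increasing, and nowhere larger than the original functions.

For $0\le r\le s$, Jensen's inequality gives
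$$1+\langle\cos\nu r\rangle\ge f(ar^2)=1+\cos(\sqrt a\,r).$$
Next, reweight the distribution by $y/a$. The new mean is $\langle y^2\rangle/a\le b$, so
$$1-\langle\cos\nu r\rangle\ge r^2\langle y\,h(yr^2)\rangle\ge ar^2h(br^2)=\frac ab\left[1-\cos(\sqrt b\,r)\right].$$
Integrating both inequalities with the positive weight in Eq. (13) proves Eq. (14).

For illustration we take $\rho^2=1$, as found in Ref. [2], and $\bar\Lambda=0.7$ GeV, a round value corresponding to the inclusive fit of Ref. [16]. We consider two cases.

In case I the excitations start at the resonances, as in a quark model or at large $N_c$. The observed spectrum [17] suggests $\Delta_{3/2}=0.4$ GeV and $\Delta_R=0.6$ GeV. Equation (11) gives $\bar R=1/3$, that is,
$$1.40<\sigma^2\le1.60 .$$

In case II the continuum may have any strength down to the pion threshold, $\Delta_R=0.135$ GeV. We use Eq. (12) with $\mu_\pi^2-\mu_G^2=0.2$ GeV$^2$; the central value in Ref. [16] is $0.17$ GeV$^2$. We may then take $\bar R=1.2$, so that $\sigma^2\le2.12$. The resulting bands are given in Table 1.

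**Table 1.** Bounds on $\xi(w)$ for $\rho^2=1$, from Eq. (14) with $a=0.75$ and $b=4.75$ (case I) or $b=15.15$ (case II). Entries are rounded outwards and do not include errors on the inputs.

| $w$ | 1.2 | 1.4 | 1.5 | 1.6 |
|---|---|---|---|---|
| Lower bound | 0.824 | 0.689 | 0.633 | 0.582 |
| Upper bound, case I | 0.829 | 0.700 | 0.648 | 0.602 |
| Upper bound, case II | 0.836 | 0.720 | 0.674 | 0.634 |
| Earlier upper bound, Eq. (1) | 0.867 | 0.761 | 0.716 | 0.675 |

We turn to the inclusive SL width. In the heavy quark limit its distribution in $w$ is that of a free quark [3]. The $D+D^*$ channels take a fraction $p_0=\frac12(w+1)\xi^2$ of it, which is bounded by Eq. (14). The radial excitations take a fraction $p_R=\frac12(w+1)\sum_{n\ge1}[\xi^{(n)}]^2$.

To bound $p_R$, consider again the angular average of $|v\rangle$. Each irreducible component has only one $j=\frac12$ doublet, so in that component the average equals $\cosh\frac s2\,\varphi(y,w)$ times the state at rest. Taking the norm gives $\sum_{n\ge0}[\xi^{(n)}]^2=\langle\varphi^2\rangle$. The sum over $n\ge1$ is therefore the variance of $\varphi$.

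Since $|\partial_y\cos(\sqrt y\,r)|\le r^2/2\le2\sinh^2\frac r2$, Eq. (13) implies $|\partial_y\varphi|\le\frac13(w-1)\varphi(0,w)$. The variance of $\varphi$ is at most the square of this constant times the variance of $y$. Hence, for all $w$,
$$p_R(w)\le4\bar R\,\Big(\frac{w-1}{w+1}\Big)^2 .\tag{15}$$

**Table 2.** Shares of the inclusive SL rate at fixed recoil, in per cent, for $\rho^2=1$ in case I.

| $w$ | 1.2 | 1.4 | 1.5 | 1.6 |
|---|---|---|---|---|
| $D+D^*$ | 74.8–75.5 | 57.0–58.8 | 50.1–52.4 | 44.1–47.1 |
| All radial excitations | $\le1.2$ | $\le3.8$ | $\le5.4$ | $\le7.2$ |

Table 2 shows that a large inelastic share, as found in Ref. [2], does not depend on the choice of wave function. It also shows that radial excitations make up only a small part of that share. Such states have been proposed [18] as an explanation of the unidentified SL modes, which amount to about $17\%$ of the total [19]. With the inputs of case I, they cannot account for these modes at leading order in $1/m_Q$.

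The factorized colour-allowed NL rates for $B\to D^{(*)}\pi$, $D^{(*)}\rho$ and $D^{(*)}D_s^{(*)}$ are proportional to $\xi^2$ at a single point $w\le1.6$. The exclusive SL rates are integrals of $\xi^2$ over $w\le1.6$ with a positive weight. In case I the ratio of the two limits in Eq. (14) increases with $w$ throughout this range. Indeed, the lower integrand $\cos(\sqrt a\,r)$ is positive and decreasing, while the difference of the two integrands has derivative
$$ar\left[\frac{\sin(\sqrt a\,r)}{\sqrt a\,r}-\frac{\sin(\sqrt b\,r)}{\sqrt b\,r}\right]\ge0\qquad(\sqrt b\,r\le\pi).$$
The squared ratio at $w=1.6$ is below $1.065$. At the given slope, the remaining freedom in $\xi$ can therefore change none of these SL or NL rates by more than $6.5\%$. With the upper bound of Eq. (1) the corresponding figure is $34\%$.

Two extensions complete our results.

i) The $O(\alpha_s)$ correction to Eq. (10) can be found in closed form. With hard gluons included, the sums must be cut off at $\epsilon<\mu$. Let $O_0$ be the right-hand side of Eq. (2), and let $O_1$ be that of Eq. (3) minus $\bar\Lambda O_0$. The cut-off sum (2) equals $FO_0$ at leading power, with a one-loop coefficient $F$ calculated in Ref. [8].

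In the matching onto on-shell static quarks, the residual momenta can be routed along the heavy line, where they only shift the intermediate energy. Through dimension four, a sum with weight $g(\epsilon)$ is therefore $\int dF(\omega)\,[g(\omega)O_0+g'(\omega)O_1]$. At one loop $\dot F=\mu\,\partial F/\partial\mu$ is independent of $\mu$, and
$$\sum_{\epsilon<\mu}1\;\to\;FO_0-\frac{\dot F}{\mu}O_1,\qquad\sum_{\epsilon<\mu}\epsilon\;\to\;\mu\dot F\,O_0+(F-\dot F)\,O_1 .\tag{16}$$
With $\gamma=8\alpha_s/9\pi$, Eqs. (15)–(18) of Ref. [8] give
$$F=1+\beta Qz+\dots,\qquad\dot F=\gamma\left[Qz+\tfrac25x_ix_f(3z^2-1)\right]+\dots$$
Here $\beta=O(\alpha_s)$ is scheme dependent, and the omitted terms do not contribute below.

In the $\frac12^-$ projection, divided by $C$, the relevant terms are $O_0\to1+(\rho^2-\frac14)Qz$ and $O_1\to\frac12\bar\Lambda Qz$. In the $\frac12^+$ projection, divided by $4S$, only the term $O_0\to z/Q$ produces a correction. Averaging over $z$ gives
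$$\begin{aligned}R_1(\mu)&=R_1+\tfrac13\gamma\mu\,(4\rho^2-1)+\tfrac23(\beta-\gamma)\bar\Lambda,\\ A_0(\mu)&=A_0+\tfrac13\beta,\qquad A_1(\mu)=A_1+\tfrac13\gamma\mu,\end{aligned}$$
where symbols without an argument denote the uncorrected expressions. The forward case, $z=1$ and $s=t$, shows that the cut-off Bjorken and Voloshin sums define $\rho^2(\mu)=\rho^2+\beta$ and $\bar\Lambda(\mu)=\bar\Lambda+2\gamma\mu$. In terms of the cut-off quantities $\beta$ cancels:
$$R_1(\mu)=2\bar\Lambda(\mu)A_0(\mu)+A_1(\mu)+\frac{8\alpha_s}{27\pi}\left(\mu-2\bar\Lambda\right),\tag{17}$$
up to terms of order $\alpha_s^2\mu$ and $\alpha_s\Lambda_{QCD}^2/\mu$. For $\alpha_s=0.35$ and $\mu=1$ GeV the last term is about $-0.01$ GeV, against the limit $R_1\le0.2$ GeV of case I. The neglected power terms may be as large as this correction.

The term discarded in Ref. [8], in passing from the curvature sum rule (35) to the lower bound (37) of that paper, is $\frac35R_0(\mu)$. Equation (17) encloses it on both sides,
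$$\frac{R_1(\mu)}{\mu}\le R_0(\mu)\le\frac{R_1(\mu)}{\Delta_R}.\tag{18}$$
This raises the radiatively corrected lower bound and supplies the corresponding upper bound.

ii) The method also applies to the $\Lambda_b$, whose cloud has $j=0$. The spinors and $\xi_3$ are then absent from Eqs. (2) and (3). Without hard gluons, the angular average gives
$$\sum_n\epsilon_n\,\xi_\Lambda^{(n)}(w_i)\,\xi_\Lambda^{(n)}(w_f)=\bar\Lambda\Big\langle\xi_\Lambda(W)\,\frac{Qz-x_ix_f}{1+W}\Big\rangle_z .$$
The coefficient of $x_ix_f$ is $R_1=\frac23\bar\Lambda(\rho_\Lambda^2-\frac14)$, with $\bar\Lambda>0$ now the baryon parameter. Since $R_1\ge0$,
$$\rho_\Lambda^2\ge\tfrac14 .\tag{19}$$
No excitation energy is needed for this result. The general bound known previously is $\rho_\Lambda^2\ge0$ [20]; the value $1/4$ arose in Ref. [21] as a condition on the pole ansatz.

## 3. CONCLUSIONS

In the heavy quark limit, the sum rule (7) ties the radial excitations to the $\frac12^+$ states. It turns the known lower bound on the curvature of the IW function into a two-sided one, whose upper end is attained in a solvable model. The slope and three energies then determine $\xi(w)$, and the associated SL and NL rates, within a narrow range and without a model wave function. Radiative corrections have been included for the meson curvature only. Corrections in $1/m_Q$ have not been included, and must be added before the bands are compared with measured or lattice form factors.

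## References

[1] N. Isgur and M.B. Wise, Phys. Lett. B232 (1989) 113.

[2] I.L. Grach, I.M. Narodetskii, K.A. Ter-Martirosyan and S. Simula, hep-ph/9611427.

[3] J.D. Bjorken, in Proc. of the 4th Rencontres de Physique de la Vallée d'Aoste, La Thuile (1990), p. 583. N. Isgur and M.B. Wise, Phys. Rev. D43 (1991) 819.

[4] N. Uraltsev, hep-ph/0011124.

[5] M.B. Voloshin, Phys. Rev. D46 (1992) 3062.

[6] A. Le Yaouanc, L. Oliver and J.-C. Raynal, hep-ph/0307197.

[7] A. Le Yaouanc, L. Oliver and J.-C. Raynal, arXiv:1407.1001. See also L. Oliver and J.-C. Raynal, arXiv:1402.0798, Secs. 7–12.

[8] M.P. Dorsten, hep-ph/0310025.

[9] D. Bečirević, A. Le Yaouanc, L. Oliver and J.-C. Raynal, arXiv:1705.05667.

[10] C.G. Boyd, B. Grinstein and R.F. Lebed, Phys. Rev. D56 (1997) 6895. I. Caprini, L. Lellouch and M. Neubert, Nucl. Phys. B530 (1998) 153.

[11] F. Jugeau, A. Le Yaouanc, L. Oliver and J.-C. Raynal, hep-ph/0407176.

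[12] M.E. Luke, Phys. Lett. B252 (1990) 447. A.F. Falk and M. Neubert, Phys. Rev. D47 (1993) 2965.

[13] I.I. Bigi, M. Shifman, N.G. Uraltsev and A. Vainshtein, Phys. Rev. D52 (1995) 196. I.I. Bigi, M. Shifman and N.G. Uraltsev, Ann. Rev. Nucl. Part. Sci. 47 (1997) 591.

[14] R.A. Ferrell, Phys. Rev. 107 (1957) 1631.

[15] N.T. Evans, J. Math. Phys. 8 (1967) 170.

[16] G. Finauri and P. Gambino, arXiv:2310.20324.

[17] Particle Data Group, S. Navas et al., Phys. Rev. D110 (2024) 030001.

[18] F.U. Bernlochner, Z. Ligeti and S. Turczyk, Phys. Rev. D85 (2012) 094033.

[19] F. Herren and R. van Tonder, arXiv:2605.03021.

[20] N. Isgur, M.B. Wise and M. Youssefmir, Phys. Lett. B254 (1991) 215.

[21] A. Le Yaouanc, L. Oliver and J.-C. Raynal, arXiv:0904.1942.
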